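\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\hh}{\mathsf h}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Stable axially symmetric solutions]{Stable axially symmetric solutions of the semilinear one-phase problem: rigidity up to dimension eight and counterexamples from dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider globally Lipschitz, stable, axially symmetric solutions of $\Delta u=f(u)$ in $\R^n$, where $f$ is a combustion nonlinearity. Fern\'andez-Real and Ros-Oton proved that they are one-dimensional if $n\le5$. We first extend this to $n=6$, for every $f\in C^1$. Our main result is that, under a mild condition on $f$, the only possible exceptions up to dimension $8$ are solutions asymptotic to the Alt--Caffarelli cone. The number $8$ is optimal: in every dimension $n\ge9$ we construct a stable solution with blow-down $|x_n|$ that is not one-dimensional.
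\end{abstract}

\maketitle

\section{Introduction}

This paper is about the one-dimensional symmetry of stable solutions of
\begin{equation}\label{pb}
\Delta u=f(u)\quad\text{in }\R^n .
\end{equation}

\subsection{The model}

In the theory of flame propagation one takes $f=\frac12\beta$, where
\begin{itemize}
\item[(A)] $\beta\in C^1(\R)$, $\beta\ge0$, $\operatorname{supp}\beta=[0,1]$ and $\int\beta=1$.
\end{itemize}
At large scales, \eqref{pb} then approximates the one-phase problem of Alt and Caffarelli,
\begin{equation}\label{onephase}
\Delta v=0\ \text{ in }\{v>0\},\qquad |\nabla v|=1\ \text{ on }\partial\{v>0\};
\end{equation}
see \cite{AC,CS}. A solution of \eqref{pb} is \emph{stable} if
\[
Q(\xi):=\int|\nabla\xi|^2+f'(u)\xi^2\ge0\qquad\text{for all }\xi\in C_c^\infty(\R^n).
\]
A \emph{blow-down} of a Lipschitz solution is a locally uniform limit of $u(R_jx)/R_j$ with $R_j\to\infty$.

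\subsection{Some known results}

The critical dimension for \eqref{onephase} is seven. De Silva and Jerison \cite{DJ} found a singular minimizing cone in $\R^7$, and the preprint \cite{OA} shows that there is none in lower dimensions. Entire classical stable solutions of \eqref{onephase} are one-dimensional for $n=3$ \cite{CFFS}, $n=4$ \cite{FS} and $n=5,6$ \cite{LZ}.

For \eqref{pb}, with nonlinearities that vanish linearly at $0$, Audrito and Serra \cite{AS} proved the one-dimensional symmetry of solutions that are asymptotic to $x_n^+$ in a suitable sense, and of minimizers for $n\le4$. Stable solutions present a further difficulty. Their blow-down can be $|x_n|$, and then there are two transition layers that attract each other. This attraction is absent from \eqref{onephase}.

\subsection{Axially symmetric solutions}

Write $x=(x',x_n)$, $s=|x'|$, $t=x_n$ and $r=|x|$. We call $u$ \emph{axially symmetric} if $u=u(s,t)$. For $n\ge3$, the \emph{Alt--Caffarelli cone} $U$ is the $1$-homogeneous, axially symmetric solution of \eqref{onephase} whose positivity set has the form $\{|t|<cs\}$. It is the cone of \cite{DJ}.

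Fern\'andez-Real and Ros-Oton \cite{FR} proved that Lipschitz, stable, axially symmetric solutions of \eqref{pb} are one-dimensional if $n\le5$. They noted that their proof works for all $f\in C^1$, and left $n=6$ open. From dimension $7$ on, one expects stable solutions asymptotic to $U$. It is then natural to ask in which dimensions $U$ is the only obstruction to one-dimensional symmetry.

\subsection{Our results}

We first settle the case $n=6$ in the full generality of \cite{FR}.

\begin{thm}\label{thm6}
Let $f\in C^1(\R)$ be arbitrary and $n\le6$. Then every stable, axially symmetric solution $u\in{\rm Lip}(\R^n)$ of \eqref{pb} is one-dimensional.
\end{thm}

The next two theorems are the main results. In them we also assume that
\begin{itemize}
\item[(B)] $\beta>0$ in $(0,1)$, and $|\beta'|\ge\beta$ near $0$ and near $1$.
\end{itemize}
A function $\beta$ satisfying (A) and positive in $(0,1)$ has this property if it is log-concave near the two endpoints, for instance if it equals a power or $e^{-1/z}$ there.

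\begin{thm}\label{thm8}
Let $f=\frac12\beta$ satisfy {\rm(A)} and {\rm(B)}, and let $n\le8$. Let $u\in{\rm Lip}(\R^n)$ be a stable, axially symmetric solution of \eqref{pb}. Then either $u$ is one-dimensional, or $n\in\{7,8\}$ and $u(Rx)/R\to U(x)$ as $R\to\infty$.
\end{thm}

No sign, minimality or nondegeneracy condition is imposed on $u$. The bound on the dimension is optimal.

\begin{thm}\label{thm9}
Let $n\ge9$ and let $p$ be a large integer, depending on $n$. Let $f=\frac12\beta$ satisfy {\rm(A)} and {\rm(B)}, with $f(z)=z^p$ for $0\le z\le\frac12$. Then \eqref{pb} has a positive, stable, axially symmetric solution $u\in{\rm Lip}(\R^n)$ that is not one-dimensional and satisfies
\[
\big|u(x)-|x_n|\big|\le C(1+|x|)^{\gamma},\qquad \gamma=\frac{p-1}{3p+1}.
\]
In particular, its blow-down is $|x_n|$.
\end{thm}

Thus, in this class, a one-dimensional blow-down forces one-dimensional symmetry exactly when $n\le8$. A threshold caused by the interaction of layers also occurs for axially symmetric solutions of the Allen--Cahn equation; see Gui, Wang and Wei \cite{GWW}.

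\begin{rem}
We do not know whether (B) can be dropped from Theorem~\ref{thm8}. We do not address the existence of solutions asymptotic to $U$, which is related to a conjecture in \cite{FR}.
\end{rem}

Theorem~\ref{thm8} combines a stability inequality from \cite{FR} with a decay estimate for $u_s$. The decay comes from a Pohozaev-type identity for the vector field $|x|^{-n}(x',-x_n)$, with $x_n$ replaced by the value of the solution. Theorem~\ref{thm9} is proved by following a branch of minimal solutions. We show that the gap between the layers is governed by $(-\Delta)^{1/2}h=-\kappa h^{-q}$ in $\R^{n-1}$, with $q$ close to $2$, and that a Hardy inequality keeps the branch from turning.

\subsection{Organization of the paper}

Section~\ref{sec2} collects consequences of stability and classifies the blow-downs. Theorems~\ref{thm6}, \ref{thm8} and~\ref{thm9} are proved in Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}. Notation introduced in one of these three sections is local to it.

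\section{Basic properties of solutions}\label{sec2}

In this section $n\ge3$, (A) and (B) hold, and $u$ is a Lipschitz, stable, axially symmetric solution. We set
\[
F(z)=\int_0^zf,\qquad b=\sqrt{2F},\qquad \rho=|\nabla u|,\qquad \nu=\nabla u/\rho,\qquad P=F(u)-\tfrac12\rho^2 .
\]
Then $f=bb'$, and $b=1$ on $[1,\infty)$. We often write $f,F,b$ for $f(u),F(u),b(u)$. By (B) there is $z_1\in(0,\frac14)$ such that
\begin{equation}\label{B}
F\le f\ \text{ on }[0,z_1],\qquad f\le-f'\ \text{ on }[1-z_1,\infty),\qquad b\le C_\theta b'\ \text{ on }(0,\theta]\ \text{ if }\theta<1 .
\end{equation}
The stress-energy tensor $T=(\frac12\rho^2+F)I-\nabla u\otimes\nabla u$ is divergence free.

\subsection{Consequences of stability}

Let $\cA=\rho|\nabla\nu|$, with $\cA=0$ where $\rho=0$. The inequality of Sternberg and Zumbrun \cite{SZ}, which is $Q(\rho\eta)\ge0$, reads
\begin{equation}\label{SZ}
\int\cA^2\eta^2\le\int\rho^2|\nabla\eta|^2 .
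\end{equation}
Since $\nabla P=(\Delta u\,I-D^2u)\nabla u$, we have $|\nabla P|\le C\rho\cA$. Also $|D^2u|\le C\cA$ a.e.\ in $\{u>1\}$. Let $D_\varrho(x_0)$ denote a disc in the $(s,t)$ half-plane. A logarithmic cutoff in \eqref{SZ} gives
\begin{equation}\label{log}
\int_{D_{\delta s(x_0)}(x_0)}\cA^2\,ds\,dt\le\frac C{|\log\delta|}\qquad(0<\delta<\tfrac14).
\end{equation}
In $\R^2$, Lipschitz stable solutions are one-dimensional for every $f\in C^1$; see \cite[Theorem 2.1]{FV} and \cite{FR}.

\begin{lem}\label{pressure}
Let $u>0$, $s(x_j)\to\infty$ and $u(x_j)/s(x_j)\to0$. Then every limit point of $P(x_j)$ is $0$ or $\frac12$. It is $0$ if $\sup_ju(x_j)<1$.
\end{lem}

\begin{proof}
If $u(x_j)$ is bounded, the translates of $u$ subconverge to a non-negative stable solution in $\R^2$, which is one-dimensional. A profile with a minimum in $(0,1)$ is unstable, since its derivative is a bounded Jacobi field that changes sign. So the limit is a constant in $\{0\}\cup[1,\infty)$ or the monotone profile, on which $P=0$. This proves the lemma in this case.

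Suppose now that $r_j=u(x_j)\to\infty$ and $P(x_j)\to c\notin\{0,\frac12\}$. The functions $u_j=u(x_j+r_j\,\cdot)/r_j$ subconverge to some $w\ge0$ on $\R^2$, smoothly near $0$. By \eqref{log}, $P_j=P(x_j+r_j\,\cdot)\to c$ in $H^1_{\rm loc}(\R^2)$. Let $\chi$ be a smooth function equal to $1$ near $c$ and to $0$ near $\{0,\frac12\}$. By the first case, $\chi(P_j)$ vanishes at the points where $u\le1$. Hence \eqref{log} gives $\nabla(\chi(P_j)\nabla u_j)\to0$ in $L^2_{\rm loc}$. So $\nabla w$ is constant, with $|\nabla w|^2=1-2c\ne0$. This contradicts $w\ge0$.
\end{proof}

\subsection{Blow-downs}

\begin{lem}\label{cones}
A blow-down $v$ of $u$ either equals $a_+t^++a_-t^-$ with $a_\pm\in\R$, or is positive on a conical band around $\{t=0\}$ and zero elsewhere. In the second case, $v=U$ if $|\nabla v|=1$ on both edges of the band.
\end{lem}

\begin{proof}
The Weiss energy $R^{-n}\int_{B_R}(\rho^2+2F)-R^{-n-1}\int_{\partial B_R}u^2$ is bounded for $R\ge1$, and its derivative is at least $2R^{-n}\int_{\partial B_R}(u_r-u/R)^2$; see \cite{We}. So $v=r\psi(\phi)$, where $(s,t)=r(\cos\phi,\sin\phi)$. The function $v$ is subharmonic, and harmonic in $\{v\ne0\}$. There $\psi$ solves a linear ODE, and the only solutions that are bounded near a pole are the multiples of $\sin\phi$. A component of $\{\psi\ne0\}$ is therefore a hemisphere or, by Sturm's theorem, a band $-\phi_-<\phi<\phi_+$ with $0<\phi_\pm<\pi/2$. This gives the first claim.

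Let $k=n-2$. In the band, $v_s=m\cos^{-k}\phi$ with $m=\psi(0)$, and $\partial_\phi v_t=-kv_s$. The conditions on the edges become
\[
M(\phi_\pm)=m,\quad \Lambda(\phi_+)+\Lambda(\phi_-)=0,\quad\text{where}\quad M=\sin\phi\cos^k\phi,\quad \Lambda=\frac{\cos\phi}M-k\int_0^\phi\cos^{-k}.
\]
We must show that $\phi_+=\phi_-$. Put $y=\sin^2\phi$. The function $M$ has a single maximum, at the angle $\phi_*$ with $y_*=1/(k+1)$. Bounding the integrand by its value at $\phi_*$ shows that $\Lambda(\phi_*)>0$. Moreover
\[
\frac{d\log M}{dy}=\frac{(k+1)(y_*-y)}{2y(1-y)},\qquad \frac{d\Lambda}{d\log M}=-\frac{\cos\phi}{(k+1)M(y_*-y)} .
\]
Let $\phi_1<\phi_*<\phi_2$ have the same value of $M$. As $y_*\le\frac12$, the first formula gives $y_2-y_*\ge y_*-y_1$. By the second, $\Lambda(\phi_1)+\Lambda(\phi_2)$ increases as this value of $M$ decreases. So the sum is always positive, and $\phi_+=\phi_-$.
\end{proof}

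\begin{lem}\label{sign}
If $u$ is not positive, then it is one-dimensional.
\end{lem}

\begin{proof}
If $u\le0$, then $u$ is harmonic and hence constant. If $u\ge0$ vanishes somewhere, then $u\equiv0$. So let $u$ change sign. The functions $u^\pm$ are subharmonic. By \cite{ACF}, the product $R^{-4}\prod_\pm\int_{B_R(x_0)}|\nabla u^\pm|^2|x-x_0|^{2-n}$ is nondecreasing when $u(x_0)=0$. Hence every blow-down changes sign. After a reflection, $u(R_jx)/R_j\to a_+t^+-a_-t^-$ with $a_\pm>0$.

By \eqref{SZ} there are $R_j'\in(R_j,2R_j)$ such that $\int\cA^2\le C/R_j$ on the meridian arc $\{r=R'_j,\ |t|\le s\}$. On these arcs $P$ is uniformly $C^{1/2}$ in $\phi$, and it tends to $-a_-^2/2$ for $\phi<0$. So $\rho\ge c>0$ near $\phi=0$, and $\nu$ is uniformly $C^{1/2}$ there. It follows that $\nu\to e_n$ uniformly on $\partial B_{R_j'}$.

For any vector $e\perp e_n$, the Jacobi field $u_t+e\cdot\nabla u$ is thus positive on $\partial B_{R'_j}$ for large $j$. Stability implies the maximum principle in bounded domains, so $u_t+e\cdot\nabla u\ge0$ in $\R^n$. As $e$ is arbitrary, $u=u(t)$.
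\end{proof}

\begin{prop}\label{blowdown}
Let $u>0$. Then $u$ has a unique blow-down $v$, and $v\in\{0,t^+,t^-,|t|,U\}$. If $v=t^+$ or $v=|t|$, then $P\to0$ at infinity and $\rho\le b(u)$ in $\R^n$. If $v=t^+$, then also $u\to0$ at infinity in $\{t\le-s/4\}$, and
\begin{equation}\label{lower}
\int_{B_R\cap\{t<-s/2\}}(f+F+\rho^2)\le CR^{n-2}.
\end{equation}
\end{prop}

\begin{proof}
The slope of a blow-down on an edge of its positivity set is not zero. By Lemma~\ref{pressure} and a diagonal argument, it equals $1$. So Lemma~\ref{cones} leaves five possibilities. The set of blow-downs is connected, hence a single point.

Let $v=t^+$ or $|t|$. Along a diverging sequence on which $u/r$ stays away from $0$, we have $P\to0$. By Lemma~\ref{pressure} and connectedness, $P\to0$ in every cone $\{|t|\le Ks\}$. If $v=|t|$, we conclude that $P\to0$ at infinity.

Let $v=t^+$. Suppose that $u\ge z>0$ at a distant point with $-s\le t\le-s/4$. Following the gradient flow from it for a length $s/10$, we reach a point where $u\ge b(z)s/20$ and $v=0$, which is impossible. So $u\to0$ in that region. In $\{t<-s\}$, we compare the subharmonic function $u=o(r)$ with $\eps+\eps'|t|+C_\eps r^{2-n}$, and find that $u\to0$ there too. Hence $P\to0$ at infinity. Testing \eqref{pb} with cutoff functions bounds the integral of $f$ in \eqref{lower}, and then that of $F$ by \eqref{B}.

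Finally, $P$ satisfies the strong minimum principle in $\{\rho>0\}$ by Modica's computation \cite{Mo}. This set contains $\{P<0\}$. So $P\ge0$, that is, $\rho\le b$. This also completes \eqref{lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm6}}\label{sec3}

The case $n=2$ is known, so let $n\ge3$ and $f\in C^1$. By taking $\xi=u_s\eta$, it is shown in \cite[Section 3]{FR} that
\[
(n-2)\int u_s^2s^{-2}\eta^2\le\int u_s^2|\nabla\eta|^2
\]
for all Lipschitz $\eta$ with compact support. There $\eta$ is chosen as a power of $s$. We take instead a radial function, as in \cite{CC}. Let $\alpha=\sqrt{n-2}$ and $\eta=(1+r^2)^{-\alpha/2}\chi_R$, where $\chi_R$ is a cutoff between $B_R$ and $B_{2R}$. In $B_R$ we have $|\nabla\eta|\le\alpha\eta/r$. Therefore
\begin{equation}\label{key}
\int_{B_R}u_s^2\,\frac{t^2}{s^2r^2}\,(1+r^2)^{-\alpha}\le CR^{-2-2\alpha}\int_{B_{2R}\setminus B_R}u_s^2 .
\end{equation}
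In particular,
\begin{equation}\label{growth}
\int_{B_{2R}\setminus B_R}u_s^2=o\big(R^{2+2\sqrt{n-2}}\big)\quad\Longrightarrow\quad u_s\equiv0 .
\end{equation}
Since $u_s$ is bounded, this covers $3\le n\le5$.

If $n=6$, the right-hand side of \eqref{key} is bounded. So the integrand on the left is integrable over $\R^6$, and for each $\delta>0$
\[
R^{-6}\int_{(B_{2R}\setminus B_R)\cap\{|t|>\delta s\}}u_s^2\to0 .
\]
The rest of the annulus contributes at most $C\delta$. As $\delta$ is arbitrary, \eqref{growth} applies. \qed

\section{Proof of Theorem~\ref{thm8}}\label{sec4}

The theorem follows from a decay estimate that holds in all dimensions $n\ge3$.

\begin{prop}\label{decay}
Let $u>0$ be as in Section~\ref{sec2}, with blow-down $v\ne U$. Then
\[
\int_{B_R}u_s^2\le CR^{n-9/8}\qquad(R\ge1).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm8}]
By Theorem~\ref{thm6} and Lemma~\ref{sign}, we may assume that $n\in\{7,8\}$ and $u>0$. In these dimensions $n-\frac98<2+2\sqrt{n-2}$; for $n=8$ this reads $6.875<6.898\ldots$ So if $v\ne U$, then $u_s\equiv0$ by \eqref{growth}.
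\end{proof}

We now prove Proposition~\ref{decay}.

\subsection{The case $v=0$}

Let $M(R)=\sup_{B_R}u=o(R)$. Since $u$ is subharmonic, $\int_{B_R}\rho^2\le CR^{n-2}M(2R)^2$. Following an idea of \cite{CFRS}, we integrate the identity
\[
\dv(\rho\nabla u)=2\rho f-\nu\cdot\nabla P
\]
against a cutoff and use \eqref{SZ}. This gives $\int_{B_R}\rho f\le CR^{n-3}M(8R)^2$. By Lemma~\ref{pressure}, $\rho f\ge c$ on $\Sigma=\{z_1\le u\le1-z_1\}$ when $s$ is large. Hence
\[
|\Sigma\cap B_R|\le CR^{n-3}M(8R)^2+CR .
\]
Let $\Psi$ be smooth and convex, with $\Psi=0$ on $[0,z_1]$ and $\Psi'=1$ on $[1-z_1,\infty)$. Stability with $\xi=\Psi'(u)\chi_R$, together with \eqref{B}, yields
\[
\int_{B_R\cap\{u>1-z_1\}}f\le CR^{n-2}+C|\Sigma\cap B_{2R}| .
\]
The same bound then holds for $\int_{B_R}\Delta\Psi(u)$.

Let $m_i$ be the mean of the subharmonic function $\Psi(u)$ on $\partial B_{2^i}$, so that $M(2^i)\le1+Cm_{i+1}$. We have shown that
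\[
m_{i+1}\le m_i+C+C2^{-i}M(2^{i+5})^2\le m_i+C+o(1)\,m_{i+6}.
\]
The finite sums $S_i=\sum_{l\ge0}4^{-l}m_{i+l}$ satisfy $S_{i+6}\le4^6S_i$, and so $S_{i+1}\le(1+o(1))S_i+C$. Thus $M(R)\le CR^{1/4}$ and $\int_{B_R}\rho^2\le CR^{n-3/2}$.

\subsection{Estimates across the layers}

From now on $v=t^+$ or $v=|t|$; the case $t^-$ follows by reflection. Let $N=1$ or $N=2$, respectively.

Let $\theta\in(0,1)$. As $P\to0$, we have $\rho\ge b(\theta)/2$ at distant points $x$ of $\{u\ge\theta\}$. Follow the gradient flow from $x$ for a length $|x|/2$. At the end point $u\ge c|x|$, and so $t\ne0$. Let $\sigma(x)$ be the sign of $t$ there. Then $\sigma$ is locally constant on $\{u\ge\theta\}$. In each cone $\{v\ge\delta r\}$, it equals $\operatorname{sgn}t$ far from the origin.

For large $s$, let $I_s$ be the vertical segment $\{(s,t):|t|\le s\}$, and put
\[
y(s)=\min_{I_s}u,\qquad \cF(s)=\int_{I_s}f\,dt-N\big(1-b(y)\big).
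\]
Then $y(s)\to0$. For $N=1$ this is part of Proposition~\ref{blowdown}. For $N=2$ it holds because $\sigma$ takes different values at the ends of $I_s$, whatever the choice of $\theta$. Since $|u_t|\le b$,
\begin{equation}\label{Fpos}
\cF(s)\ge\int_{I_s}b'\,(b-|u_t|)\,dt\ge0 .
\end{equation}
Write $\langle\cdot\rangle_R$ for the average over $s\in(R,2R)$, and let $E(R)=R^{-n}\int_{B_{8R}\setminus B_{R/2}}u_s^2$.

\begin{lem}\label{flux}
Let $\delta_1>0$ and $\Gamma_R=\{R\le r\le2R,\ v\ge\delta_1r\}$. For large $R$,
\[
\langle\cF+b(y)\rangle_R+\sup_{\Gamma_R}(1-|u_t|)\le CR^{-1/6}+C(n,\delta_1)E(R)^{1/2}.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}\label{valley}
b(y)\le\mathcal G+o(1)\cF\quad\text{as }s\to\infty,\qquad\text{where }\mathcal G\ge0,\quad\langle\mathcal G\rangle_R\le CR^{-1/6}.
\end{equation}
For $N=1$ this follows from \eqref{lower}, which gives $\langle F(y)\rangle_R\le CR^{-2}$.

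Let $N=2$. For a small constant $c_0$, put $\vartheta=c_0F(u)$ and $Y=\nabla u/\max(\rho,\vartheta)$. Define
\[
\xi=\rho\ \text{ in }\{\rho\ge\vartheta\},\qquad \xi=\frac{\vartheta^2+\rho^2}{2\vartheta}\ \text{ in }\{\rho<\vartheta\}.
\]
Then $\xi\in C^1\cap W^{2,2}_{\rm loc}$, and a direct computation gives
\[
\Delta\xi-f'\xi=\max(\rho,\vartheta)|\nabla Y|^2+\tfrac12(1-|Y|^2)(\Delta\vartheta-f'\vartheta).
\]
Since $f'$ is bounded, $f^2\le CF$, and so $|\Delta\vartheta-f'\vartheta|\le C\vartheta$ with $C$ independent of $c_0$. Outside a large ball, $\{\rho<\vartheta\}\subset\{u<z_1\}$ because $P\to0$. On this set
\[
\vartheta\dv Y=f\,(1-\rho^2/F)\ge f/2\ge\vartheta/(2c_0).
\]
For small $c_0$ it follows that $\xi(\Delta\xi-f'\xi)\ge\frac14\vartheta^2|\nabla Y|^2$ outside a large ball. Stability gives $\int\xi(\Delta\xi-f'\xi)\eta^2\le\int\xi^2|\nabla\eta|^2$. Taking for $\eta$ a cutoff on an annulus, we get
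\[
\langle J\rangle_R\le C/R,\qquad\text{where }J(s)=\int_{I_s}F^2|\nabla Y|^2\,dt .
\]
Also, $K(s)=\int_{I_s\cap\{u\le3/4\}}F\,dt$ satisfies $\langle K\rangle_R\le C$, by \eqref{B} and $\int_{B_R}f\le CR^{n-1}$.

Consider the part of $I_s$ that runs upwards from a minimum point of $u$ to the first point where $u=\frac34$. Its length is at most $K/F(y)$, and $Y_n=0$ at its lower end. If $|Y_n|\ge\frac12$ somewhere on it, the Cauchy--Schwarz inequality gives $F(y)^3\le4KJ$. Otherwise $|u_t|\le b/2$ on it, and then $\cF\ge c>0$ by \eqref{Fpos}. Since $y\to0$, \eqref{valley} holds with $\mathcal G=C(KJ)^{1/6}$.

\emph{Step 2.} Let $\alpha(s)\ge0$ be a cutoff equal to $1$ on $(R,2R)$ and supported in $(R/2,3R)$. Let $\chi(t)$ equal $1$ for $|t|\le3R$ and decrease linearly to $0$ at $|t|=4R$. We test \eqref{pb} with $\alpha\chi$, using \eqref{lower} if $N=1$, and obtain
\[
\int\alpha\cF\,dx'+\frac1R\int_{\{v>0,\ 3R<|t|<4R\}}\alpha\,(1-|u_t|)\le N\int\alpha\,b(y)\,dx'+C_nR^{n-1}E(R)^{1/2}+CR^{n-2}.
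\]
Now insert \eqref{valley} and absorb the term $o(1)\cF$. The supremum over $\Gamma_R$ is controlled by Harnack's inequality, since $1-|u_t|$ is non-negative and harmonic in $\{v>\delta_1r/2\}$ far from the origin.
\end{proof}

\subsection{A Pohozaev-type identity}

Fix a small $\delta>0$, to be chosen depending only on $n$. Below, $C_n$ denotes dimensional constants, while $C$ may depend on everything except $R$. For $\theta$ close to $1$, let $\Omega=\{u>\theta\}$. Outside a large ball we define
\[
z=u-\theta,\qquad \omega=\nabla u-\sigma b\,e_n,\qquad S=\tfrac12|\omega|^2I-\omega\otimes\omega\qquad\text{in }\Omega .
\]
The components of $\omega$ in the meridian plane are $u_s$ and $\omega_n$. We choose $\theta$, and then the ball, so that
\begin{equation}\label{small}
(1-b)+zb'+z|D\omega|+z|\omega|/r\le\delta,\qquad \rho^2\ge\tfrac12\qquad\text{in }\Omega .
\end{equation}
This is possible for the following reasons. The Hessian $D^2u$ is bounded. In $\{u>1\}$ we have $(u-1)|D^2u|\to0$ at infinity, because $u$ is harmonic there and $\rho\to1$. Finally, $\omega\to0$ where $z\ge cr$.

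Let $\varrho=(s^2+z^2)^{1/2}$ in $\Omega$ and $\varrho=\max(s,-t)$ in $\Omega^c$. Outside a large ball, $\varrho$ is Lipschitz and comparable to $r$. With $\mu=\frac98$ and $R$ large, set
\[
\zeta(\varrho)=\min\big(\varrho^\mu,\ R^{\mu+\delta}\varrho^{-\delta}\big),\qquad w=\zeta\varrho^{-n},\qquad \kappa=\varrho\zeta'/\zeta\in\{\mu,-\delta\}.
\]
All integrals below are taken outside a fixed large ball, whose boundary contributes $O(1)$. There are no boundary terms at infinity, since $\delta>0$. Let
\[
H_s=\int w\,u_s^2,\qquad H=H_s+\int_\Omega w\,\omega_n^2=H_{\rm in}+H_{\rm out},
\]
where $H_{\rm in}$ and $H_{\rm out}$ are the contributions of $\{\varrho<R\}$ and $\{\varrho>R\}$. As a function of $R$,
\begin{equation}\label{ode}
RH'=(\mu+\delta)H_{\rm out}.
\end{equation}
It suffices to prove that $H$ is bounded.

\emph{Step 1: two identities.} We have $\dv(z\nabla u)\ge\frac12$ in $\Omega$. Multiplying by $w|\omega|^3$, integrating by parts and using \eqref{small}, we get
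\begin{equation}\label{cubic}
\int_\Omega w|\omega|^3\le C_n\delta H+C .
\end{equation}
From $\Delta u=bb'$ one computes $\dv S=\sigma b'|\omega|^2e_n$. On $\partial\Omega$, the horizontal components of $S\nu$ and of $T\nu=P\nu$ agree. So, for the vector fields $X$ used below, which have $X_n=0$ on $\partial\Omega$,
\begin{equation}\label{poh}
\int_\Omega\big(S:DX+\sigma X_nb'|\omega|^2\big)+\int_{\Omega^c}T:DX=O(1).
\end{equation}

\emph{Step 2: the main multiplier.} Let $X^0(x)=\zeta(|x|)|x|^{-n}(x',-x_n)$. We take $X=X^0(x',\sigma z)$ in $\Omega$ and $X=w\,(x',0)$ in $\Omega^c$. With $DX^0$ evaluated at $(x',\sigma z)$,
\begin{align*}
S:DX^0&=w\Big[\tfrac{n-2}2|\omega|^2-u_s^2+\omega_n^2+\tfrac{\kappa-n}2(\omega_n^2-u_s^2)\Big]\\
&=w\Big[(n-2)u_s^2+\tfrac\kappa2(\omega_n^2-u_s^2)\Big].
\end{align*}
Since $\nabla(\sigma z)=be_n+\sigma\omega$, this differs from $S:DX$ by at most $C_nw(\delta+|\omega|)|\omega|^2$. In $\Omega^c\cap\{|t|<s\}$ we have $\varrho=s$ and
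\[
T:DX=w\big[(n-2)u_s^2+(\kappa-1)T_{ss}\big],\qquad T_{ss}=\tfrac12(b^2+u_t^2-u_s^2).
\]
The rest of $\Omega^c$ is present only if $N=1$. By \eqref{lower}, it contributes $O(1)$ both to \eqref{poh} and to $H$.

Let $G(z)=\int_0^zb$ and $V(s)=\int_{I_s\setminus\Omega}T_{ss}\,dt-NG(\theta)$. Since $(\kappa-1)\zeta s^{-2}=(\zeta/s)'$, the constant $NG(\theta)$ contributes $O(1)$. Hence \eqref{small}, \eqref{cubic} and \eqref{poh} give
\begin{equation}\label{main}
(n-2)H_s+\int_\Omega w\,\frac\kappa2(\omega_n^2-u_s^2)+|\mathbb S^{n-2}|\int(\kappa-1)\frac\zeta{s^2}V\,ds\le C_n\delta H+C .
\end{equation}

We claim that
\begin{equation}\label{V}
-2b(y)-\frac12\int_{I_s\setminus\Omega}u_s^2\,dt\le V\le C_\theta\cF .
\end{equation}
The lower bound follows from $T_{ss}\ge b|u_t|-\frac12u_s^2$ and $G(y)\le b(y)$. For the upper bound, let $g=C_\theta b'-b\,1_{(0,\theta]}$, which is non-negative by \eqref{B}. Then
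\[
\int_{I_s}g(u)\,b\,dt\ge\int_{I_s}g(u)|u_t|\,dt\ge N\int_y^1g .
\]
This gives $\int_{I_s\setminus\Omega}b^2\,dt-NG(\theta)\le C_\theta\cF$, and $T_{ss}\le b^2$. So \eqref{V} holds.

In \eqref{main} we use the lower bound for $s<R$ and the upper bound for $s>R$. By Lemma~\ref{flux}, the terms with $b(y)$ and $\cF$ are at most
\[
C\sum_i\zeta(2^i)\,2^{-i}\big(2^{-i/6}+E(2^i)^{1/2}\big)\le C+\delta H .
\]
Here we used Young's inequality and $\mu<\frac76$. In $\{\varrho<R\}$ the coefficients of $u_s^2$ and $\omega_n^2$ that remain are positive. In $\{\varrho>R\}$ the only negative term is $-\frac\delta2w\omega_n^2$. Therefore
\begin{equation}\label{first}
H_{\rm in}+H_s\le C_n\delta H+C .
\end{equation}

\emph{Step 3: control of $\omega_n$.} Now take $X=\sigma zw\,e_n$ in $\Omega$ and $X=0$ in $\Omega^c$. Since $S_{nn}=\frac12(u_s^2-\omega_n^2)$, we get in the same way
\[
\int_\Omega w\,\omega_n^2\le H_s+C_n\int_\Omega w\,\frac zr\,|\omega|^2+C_n\delta H+C .
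\]
For a small $\delta_1=\delta_1(n)$, the part of the middle integral where $z\le2\delta_1r$ can be absorbed. Where $z>2\delta_1r$, we have $|\omega_n|=1-|u_t|$, and Lemma~\ref{flux} applies. Thus
\begin{equation}\label{second}
H\le C_nH_s+C\sum_i\zeta(2^i)2^{-i/3}\le C_nH_s+CR^{\mu-1/3}.
\end{equation}

\emph{Step 4: conclusion.} For small $\delta$, \eqref{first} and \eqref{second} give $H\le CR^{\mu-1/3}$. On the other hand, \eqref{ode} and \eqref{first} give $RH'\ge(\mu-\frac16)H-C$. If $H$ were unbounded, this would force $H\ge cR^{\mu-1/6}$ for large $R$. So $H$ is bounded, and Proposition~\ref{decay} is proved. \qed

\section{Proof of Theorem~\ref{thm9}}\label{sec5}

Let $q=\frac{2(p+1)}{p-1}$, so that $\gamma=\frac1{q+1}$ and $q\gamma=1-\gamma$. Let $\cU$ be the positive even solution of $\cU''=\cU^p$ that blows up at $\pm1$, and let $\kappa=\cU(0)^{p+1}/(p+1)$.

\subsection{The limit problem}

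We shall see that $t-u$ is described by
\begin{equation}\label{red}
\Delta h=0\ \text{ for }t>0,\qquad h_t=\kappa h^{-q}\ \text{ on }\{t=0\}.
\end{equation}
By the classical formula for the half-Laplacian of a power, the Poisson extension of $s^\gamma$ has $t$-derivative $\lambda s^{\gamma-1}$ on $\{t=0\}$, where
\[
\lambda=\frac{\gamma\,\Gamma(\frac{1-\gamma}2)\,\Gamma(\frac{n-1+\gamma}2)}{\Gamma(1-\frac\gamma2)\,\Gamma(\frac{n-2+\gamma}2)} .
\]
So exactly one positive multiple $h_*$ of this extension solves \eqref{red}. It is increasing in $s$ and in $t$, and $\kappa h_*^{-q-1}=\lambda/s$ on $\{t=0\}$.

The function $(r+t)^{-(n-3)/2}$ is positive and harmonic for $t>0$, with logarithmic $t$-derivative $-\frac{n-3}{2s}$ on $\{t=0\}$. This gives the Hardy inequality
\begin{equation}\label{hardy}
\frac{n-3}2\int_{\{t=0\}}\frac{\sigma^2}s\le\int_{\{t>0\}}|\nabla\sigma|^2\qquad\text{for }\sigma\in H^1(\{t>0\}).
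\end{equation}
As $p\to\infty$, we have $q\to2$ and $\gamma\to\frac13$. For $n=9$, the limit of $q\lambda$ is $2.928\ldots<3$. For $n\ge10$, the inequality $\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$ bounds the limit by $1.12\sqrt{n-5/3}<\frac{n-3}2$. So for large $p$ we can fix $\eps>0$ with
\begin{equation}\label{margin}
\Lambda:=(1-\eps)^{-q-1}q\lambda<\frac{n-3}2 .
\end{equation}
This is the only use of the assumption $n\ge9$. The next lemma is in the spirit of Joseph--Lundgren \cite{JL} and Brezis--V\'azquez \cite{BV}.

\begin{lem}\label{liouville}
Let $0<\ell\le\infty$. Let $h$ be a continuous, axially symmetric weak solution of \eqref{red} in $\{0\le t\le\ell\}$, with $|h|\le C(1+r)^\gamma$ and $h\ge(1-\eps)h_*$ on $\{t=0\}$. If $\ell<\infty$, assume that $h-h_*$ is bounded, and constant on $\{t=\ell\}$. Then $h\ge h_*$ on $\{t=0\}$.
\end{lem}

\begin{proof}
Let $w=h-h_*$. We may assume that $w\not\equiv0$ on $\{t=0\}$. On this plane,
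\[
w_t=-Vw\ \text{ with }0\le V\le\Lambda/s,\qquad\text{and}\qquad w_t\ge-q\lambda w/s .
\]
The last inequality comes from convexity, and is strict where $w\ne0$. By \eqref{hardy} and \eqref{margin}, $w$ satisfies the maximum principle in half-balls. If $\ell<\infty$, it also does so in the slab: test with $w^\pm e^{-\delta s}$ for small $\delta$, and use Poincar\'e's inequality.

Let $\psi>0$ be the first eigenfunction on the upper hemisphere with the Robin condition $\psi_\phi=-q\lambda\psi$ on the equator. By \eqref{margin}, $r^\alpha\psi$ is harmonic for some $\alpha\in(-\frac{n-3}2,0)$. For $r<\ell$, the projection $w_1(r)=\int w(r\,\cdot)\psi$ satisfies
\[
\big(r^{n-1+2\alpha}(r^{-\alpha}w_1)'\big)'\ge0 .
\]
Since $w_1$ is bounded near $0$, the function $r^{-\alpha}w_1$ is non-negative and nondecreasing.

Let $\ell<\infty$. If $w<0$ on $\{t=\ell\}$, then $w<0$ inside the slab, which contradicts $w_1\ge0$. So $w\ge0$ on $\{t=\ell\}$, and hence everywhere.

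Let $\ell=\infty$. Then $w_1\ge cr^\alpha$ for large $r$. In the variable $\log r$, the bounded function $r^{-\gamma}h$ solves an autonomous variational equation with friction coefficient $n-2+2\gamma>0$. The energy identity shows that its limits as $r\to\infty$ are stationary. Hence $h/h_*\to1$ and $sV\to q\lambda$ at infinity.

Put $A(r)=\sup_{r\le|x|\le2r}|w|$ and $\pi(r)=\max(r^{1/2},r^{2-n})$. Let $r_j\ge1$ maximize $A(r)/\pi(r/j)$. As $cr^\alpha\le A(r)\le Cr^\gamma$ for large $r$, the maximum is attained and $r_j\to\infty$. Moreover $A(rr_j)\le\pi(r)A(r_j)$. So $w(r_jx)/A(r_j)$ subconverges to a nonzero harmonic function that is $O(\pi(r))$ and satisfies the Robin condition.

The other axially symmetric Robin eigenvalues exceed the first Dirichlet eigenvalue $n-1$. The corresponding homogeneities are larger than $1$ or smaller than $1-n$, so these modes are absent. Hence the limit is $c(r)\psi$, and $c>0$ because $w_1\ge0$. Thus $w>0$ on $\{r=r_j\}$ for large $j$, and $w\ge0$ by the maximum principle.
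\end{proof}

\subsection{Minimal solutions and barriers}

We use two parameters $h_0$ and $L$, such that $h_0$ and $L^\gamma/h_0$ are both large. Constants do not depend on them, and $o(1)$ refers to the limit in which both quantities tend to infinity.

Let $R=L\log L$, and let $H(s)=h_*(s,L)$ for $s\le R-L$. Extend $H$ to $[0,R]$ as a nondecreasing function that is constant near $R$, keeping the bounds $|D^i_{x'}H|\le CL^{\gamma-i}$ for $i=1,2,3$. For $m<L$, consider the problem
\[
\Delta u=f(u)\ \text{ in }D=\{s<R,\ 0<t<L+H(s)\},\qquad u=L-m\ \text{ on the top of }D,
\]
with zero Neumann data on $\{t=0\}$ and $\{s=R\}$. Monotone iteration from $0$ gives a minimal positive solution $u_m$. The iterates attain their maximum on the top, and by induction they are nondecreasing in $t$ and nonincreasing in $s$. Hence
\[
\partial_tu_m>0\ \text{ for }t>0,\qquad \partial_su_m\le0 .
\]
By minimality, $u_m$ is nonincreasing and right-continuous in $m$.

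For local estimates we reflect evenly across $\{t=0\}$ and $\{s=R\}$. The second reflection adds a drift term $O(|u_s|/R)$ to the equation. We only use it at scales $O(L)=o(R)$, where it vanishes in the limit and is absorbed by the strict inequalities for the barriers. We do not mention it again.

For large $\ell$, let $y=\ell^{-2/(p-1)}$. Let $g^\pm=g_\ell^\pm$ be the increasing solutions of $g''=f(g)$ with $g(0)=\frac12$ and $(g')^2=2F(g)\mp2F(y)$. We continue $g^+$ by the constant $y$ to the left of its minimum. Then
\begin{equation}\label{g}
g^+=y\ \text{ and }\ g^-\le0\ \text{ on }(-\infty,-C\ell],\qquad |g^\pm(\tau)-\tau|\le C(1+\ell^{-q}\tau)\ \text{ for }\tau\ge0 .
\end{equation}
The function $g^+(\psi)$ is a supersolution if $|\nabla\psi|\le1$ and $\Delta\psi\le0$. The function $g^-(\psi)$ is a subsolution if $\psi_t\ge1$ and $\Delta\psi\ge0$, including for the Neumann condition on $\{t=0\}$. Adding constants to $\psi$ produces ordered families. So, by sweeping, these barriers can be compared with any solution.

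\begin{lem}\label{global}
There is a least $m=m_*$ such that
\begin{equation}\label{boot}
u_m\le\tfrac12\quad\text{in }\big\{t\le\max\big(h_0,(1-\eps)h_*(s,0)\big)\big\},
\end{equation}
and $|m_*|\le CL^\gamma$. Put $u=u_{m_*}$, $W=t-u$ and $\Omega=\{u\ge\frac12\}$. Then $|W-H|\le CL^\gamma$ in $\Omega$, and $|\nabla u|\le C$ in $D$.
\end{lem}

In the proof and later we use the Keller--Osserman estimate \cite{Ke,Os}: if $\Delta u=u^p$ and $u>0$ in $B_d(x)$, then
\begin{equation}\label{KO}
u(x)+d\,|\nabla u(x)|\le Cd^{-2/(p-1)} .
\end{equation}

\begin{proof}
Take $\ell=cL^\gamma$ with $c$ small, and then $A$ large. Let
\[
\psi^+=t-H-AL^\gamma\big(t/L+t^2/L^2\big),\qquad \psi^-=t-H-m-AL^\gamma\big(5-t^2/L^2\big).
\]
The supersolution $g^+(\psi^+)$ is constant near $\{t=0\}$, at most $\frac12$ in $\{t\le H\}$, and at least $L-CL^\gamma$ on the top. So \eqref{boot} holds for $m\ge CL^\gamma$. For $|m|<L$, the subsolution $g^-(\psi^-)$ lies below $u_m$, which gives $t-u_m\le H+m+CL^\gamma$. At the origin, this shows that \eqref{boot} fails for $m\le-CL^\gamma$. By right-continuity, $m_*$ exists. We have also proved the upper bound for $W$.

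The function $W$ is superharmonic and $W\ge-\frac12$ on $\{t=0\}$, so $W\ge-CL^\gamma$ in $D$. This is the lower bound for $s\le L$. For $s\ge L$, \eqref{boot} and \eqref{KO} give $u(s,0)\le y$, if $c$ is small. Hence $u\le g^+(\psi^++C'L^\gamma)$ in $D\cap\{s\ge L\}$ for a large $C'$, which is the lower bound there.

Finally, $\nabla u$ is bounded in $\{u\le2\}$ by Harnack's inequality, and on the top by boundary estimates. In between, $u_t$ and $u_s$ satisfy the maximum principle.
\end{proof}

Write $\Omega=\{t\ge\hh(s)\}$, where $\hh$ is nondecreasing, and define $a$ by $\hh(0)=a^\gamma$. Then $1\ll a\le CL$ and $\hh(s)\ge c(a+s)^\gamma$. By \eqref{KO},
\begin{equation}\label{Pi}
\Pi(s):=\big(F(u)+\tfrac12u_s^2\big)\big|_{t=0}\le C(a+s)^{\gamma-1}.
\end{equation}

\subsection{Estimates at all scales}

We use compactness and barriers, in the style of De Silva \cite{DS}.

\begin{lem}\label{compact}
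Consider a sequence of such solutions, points $x_j=(x_j',t_j)$ with $u(x_j)=\frac12$, and radii $r_j\to\infty$ with $r_j\le L/2$. Assume that
\[
\osc_{\Omega\cap B_{r_j}(x_j)}W\le CN_j,\qquad cr_j^\gamma\le N_j=o(r_j),
\]
and that $(r_j/N_j)\Pi(x_j'+r_j\,\cdot)$ converges weakly in $L^1$ to $\Pi_\infty$. Then the functions
\[
W_j=\big(W(x_j+r_j\,\cdot)-W(x_j)\big)/N_j
\]
subconverge in $B_1\cap\{t>0\}$ to a bounded harmonic function $h$, with $h_t=\Pi_\infty$ on $\{t=0\}$ in the weak sense. The convergence is uniform on the rescaled sets $\Omega$ near every point of $B_1\cap\{t=0\}$ around which $(r_j/N_j)(a+s)^{\gamma-1}$ stays bounded.
\end{lem}

\begin{proof}
We drop the index from $r_j$ and $N_j$. In $B_r(x_j)$, the set $\{\frac12\le u\le1\}$ lies in $\{|t-t_j|\le CN\}$. This gives the interior convergence.

Let $\zeta$ be a test function at scale $r$ that is independent of $t$ below, and slightly above, the height $t_j$. From $\dv T=0$,
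\[
\int_D\big(T_{nn}\zeta_t-u_t\nabla_{x'}u\cdot\nabla_{x'}\zeta\big)=-\int_{\{t=0\}}\Pi\zeta .
\]
In $\{t>t_j+\delta r\}$, the integrand is $\nabla W\cdot\nabla\zeta+O(|\nabla W|^2/r)$. Below this height, $\zeta_t=0$ if $\delta$ is small, and the integral of $u_t|u_s|$ is at most $C(1+\delta N)r^{n-1}$. Indeed, in $\{u\le\frac12\}$ we integrate $u_t$ vertically. In $\Omega$ we use that $\max(u,\frac12)$ is monotone in $s$, with oscillation at most $CN$ on each horizontal slice. Dividing by $Nr^{n-2}$, and letting $j\to\infty$ and then $\delta\to0$, we get the Neumann condition.

Let $\bar x$ be a boundary point as in the last claim. By \eqref{Pi}, $\Pi_\infty$ is bounded near $\bar x$, so $h$ is continuous there. Given $\eta>0$, put $\varphi=A|x'-\bar x'|^2-t-nAt^2$ and
\[
\psi^\pm(x)=t-W(x_j)-Nh(\bar x)\pm N\big[\eta+\varphi((x-x_j)/r)\big].
\]
Take $\ell=c'(r/N)^{1/q}$ with $c'$ small, so that $\ell\le CN$. By \eqref{KO}, $u\le y$ on $\{t=0\}$ and in $\{t\le t_j-C'N\}$, in the region that corresponds to a neighbourhood of $\bar x$.

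We work in the part of $D$ given, in rescaled variables, by $|x'-\bar x'|<\varrho$ and $|t|<\varrho'$. Choose $\varrho$ small, then $A$ large, then $\varrho'$ small. For large $j$, the functions $g^\pm(\psi^\pm)$ are barriers there, and the error in \eqref{g} is at most $\eta N/4$. They enclose $u$ on the top of this cylinder, by the interior convergence. They enclose $u$ on its side, because $A\varrho^2$ is large, $\ell\le CN$ and $g^+\ge y$. On its bottom we have $u\le y\le g^+$, while $g^-$ is either negative or a subsolution for the Neumann condition. Hence $g^-(\psi^-)\le u\le g^+(\psi^+)$ in the cylinder. This gives $|W_j-h(\bar x)|\le3\eta$ near $\bar x$.
\end{proof}

\begin{lem}\label{holder}
If $u(x_0)=\frac12$ and $1\le r\le L/2$, then $\omega(r):=\osc_{\Omega\cap B_r(x_0)}W\le Cr^\gamma$.
\end{lem}

\begin{proof}
There are $\vartheta,\eps_0\in(0,1)$ and $C$ such that, whenever $\omega(r)\le\eps_0r$,
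\begin{align}
\omega(\vartheta r)&\le\vartheta^{1/2}\omega(r)+Cr^\gamma&&\text{if }r\le\tfrac12(a+s(x_0)),\label{it1}\\
\omega(\vartheta r)&\le\tfrac12\vartheta\,\omega(r)+Ca^{\gamma-1}r&&\text{if }s(x_0)=0\text{ and }r\ge a.\label{it2}
\end{align}
Otherwise we apply Lemma~\ref{compact} with $N=\omega(r)$ to a sequence of counterexamples. We get uniform convergence to a harmonic function with zero Neumann data and oscillation at most $1$. Its oscillation in $B_\vartheta$ is at most $C_n\vartheta$. In the second case its gradient at $0$ vanishes by symmetry, so the oscillation is at most $C_n\vartheta^2$. For small $\vartheta$ this is a contradiction.

For $r\ge cL$ the lemma follows from Lemma~\ref{global}. Let $x_0$ be on the axis. Iterating \eqref{it2} gives $\omega(r)\le Ca^{\gamma-1}r$ for $a\le r\le L/2$. Suppose that the maximum of $\omega(r)/r^\gamma$ over this range tends to infinity along a sequence. Then it is attained at radii with $a\ll r_j\ll L$, and $N_j=\omega(r_j)=o(r_j)$. By Lemma~\ref{compact}, $W_j$ converges, locally uniformly away from $0$, to a harmonic function in the half-space with zero Neumann data and $|h|\le C|x|^\gamma$. So $h=0$. Since also $|W_j|\le\delta^\gamma$ in $B_\delta$, this contradicts $\omega(r_j)=N_j$. Hence $\omega(r)\le Cr^\gamma$ for $r\ge a$.

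For a general $x_0$, this and Lemma~\ref{global} give the bound at the radius $\frac12\min(a+s(x_0),L)$. As $\gamma<\frac12$, we can iterate \eqref{it1} from there down to radii of order one, where the gradient bound suffices.
\end{proof}

We record some consequences. First, $\hh(s)$ is comparable to $(a+s)^\gamma$, and
\[
|\hh(s)-\hh(s')|\le C(1+|s-s'|^\gamma)\qquad\text{for }|s-s'|\le L/4 .
\]
Second, by estimates for harmonic functions,
\begin{equation}\label{bulk}
|\nabla u-e_n|\le C(t-\hh)^{\gamma-1}\qquad\text{where }t-\hh\ge C .
\end{equation}
Third, take points with $d=\hh-t\to\infty$, and rescale by $d^{2/(p-1)}u(x+d\,\cdot)$. These functions solve $\Delta v=v^p$ in domains that converge to a slab or a half-space, and their boundary values tend to infinity. By \eqref{KO} and comparison, every limit lies between the minimal and the maximal solution with infinite boundary values. Both are invariant under horizontal translations, so they solve the ODE and coincide.

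Applied at points of $\{t=0\}$, this gives, uniformly in $s$,
\begin{equation}\label{plateau}
\hh^{2/(p-1)}u(s,\hh\tau)\to\cU(\tau)\ \text{ in }C^4_{\rm loc}(-1,1),\qquad \Pi=(\kappa+o(1))\,\hh^{-q}.
\end{equation}
It also gives the bound
\begin{equation}\label{ut}
u_t\ge c\,\big(1+(\hh-t)^+\big)^{-q/2}\qquad\text{for }t\ge\hh/2
\end{equation}
when $\hh-t$ is large. For the other points, \eqref{ut} follows from \eqref{bulk} and Harnack's inequality.

\subsection{Strict stability}

\begin{lem}\label{strict}
The first eigenvalue of $-\Delta+f'(u)$ in $D$, with Dirichlet condition on the top and Neumann condition elsewhere, is positive.
\end{lem}

\begin{proof}
Let $\xi>0$ be the first eigenfunction and $\sigma=\xi/u_t$. Since $u_t$ solves the linearized equation,
\[
\int_{D\cap\{t>\tau\}}\big(|\nabla\xi|^2+f'(u)\xi^2\big)=\int_{D\cap\{t>\tau\}}u_t^2|\nabla\sigma|^2-\int_{\{t=\tau\}}u_tu_{tt}\,\sigma^2
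\]
for small $\tau>0$. Let $t_1(s)=K(a+s)^\gamma$, with a constant $K$ such that $t_1\ge2\hh$. On each vertical line put
\[
\mathcal R=\int_\tau^{t_1}u_t^{-2}\,dt,\qquad \mathcal S=\frac1{u_tu_{tt}}\Big|_{t=\tau}.
\]
If $\mathcal S>\mathcal R$, the Cauchy--Schwarz inequality gives
\[
\int_\tau^{t_1}u_t^2\sigma_t^2\,dt-\frac{\sigma(\tau)^2}{\mathcal S}\ge\frac{(\sigma(t_1)-\sigma(\tau))^2}{\mathcal R}-\frac{\sigma(\tau)^2}{\mathcal S}\ge-\frac{\sigma(t_1)^2}{\mathcal S-\mathcal R}.
\]
We claim that, uniformly in $s$,
\begin{equation}\label{res}
\lim_{\tau\to0}(\mathcal S-\mathcal R)=(1+o(1))\frac{\hh^{q+1}}{q\kappa}.
\end{equation}
By \eqref{ut}, the range $t\ge(1-\delta)\hh$ contributes at most $C\delta^q\hh^{q+1}$ to $\mathcal R$. Also $\partial_\tau(\mathcal S-\mathcal R)=-u_{ttt}/(u_tu_{tt}^2)$, which is bounded near $\tau=0$ after the rescaling in \eqref{plateau}, since $u$ is even. So it suffices to compute the limit for $\cU$ on $(0,1)$.

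The even Jacobi field $\phi=\frac2{p-1}\cU+t\,\cU'$ satisfies $\cU'^2(\phi/\cU')'=-q\kappa$, and $\phi/\cU'\to1$ as $t\to1$. Therefore
\[
q\kappa\,\mathcal R=\frac{\phi(\tau)}{\cU'(\tau)}-1=q\kappa\,\mathcal S-1+O(\tau),
\]
which proves \eqref{res}.

By \eqref{boot}, $q\kappa\hh^{-q-1}\le\Lambda/s$. Together with \eqref{bulk}, this yields
\[
\int_D\big(|\nabla\xi|^2+f'(u)\xi^2\big)\ge(1-o(1))\int_{D\cap\{t>t_1\}}|\nabla\sigma|^2-(\Lambda+o(1))\int_{\{s<R\}}\frac{\sigma(x',t_1)^2}s\,dx' .
\]
The graph of $t_1$ has slope $o(1)$, so we may flatten it. Since $\sigma$ vanishes on the top and $L=o(R)$, cutting $\sigma$ off in $R/2<s<R$ changes the two terms by an admissible error $o(1)\int_{D\cap\{t>t_1\}}|\nabla\sigma|^2$. By \eqref{hardy} and \eqref{margin}, the right-hand side is positive.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm9}]
By Lemma~\ref{strict}, there is $\phi>0$ with $(-\Delta+f'(u))\phi=1$ in $D$, $\phi=1$ on the top, and zero Neumann data elsewhere. For small $\delta>0$, $u+\delta\phi$ is a supersolution for the parameter $m_*-\delta$. So $u_m\to u$ uniformly as $m\uparrow m_*$. Since $m_*$ is the least value for which \eqref{boot} holds, there is an $s_0\in[0,R]$ with
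\[
\hh(s_0)=\max\big(h_0,(1-\eps)h_*(s_0,0)\big).
\]

We claim that $\hh(0)=h_0$ whenever $h_0$ and $L^\gamma/h_0$ are large enough. If not, there is a sequence of solutions with $\hh(s_j)=(1-\eps)h_*(s_j,0)\ge h_0\to\infty$. Then $s_j\to\infty$ and $a\le Cs_j$. Also $s_j\le CL$, by Lemma~\ref{global}. By Lemmas~\ref{global} and~\ref{holder}, the functions $s_j^{-\gamma}W(s_jx)$ subconverge, locally uniformly on the rescaled sets $\Omega$, to a function $h$ on $\{0\le t\le\ell\}$, where $\ell=\lim L/s_j$. Its boundary values are the limit of $s_j^{-\gamma}\hh(s_j\,\cdot)$.

By Lemma~\ref{compact}, \eqref{Pi} and \eqref{plateau}, $h$ solves \eqref{red}. The other hypotheses of Lemma~\ref{liouville} follow from \eqref{boot} and Lemmas~\ref{global} and~\ref{holder}. So $h\ge h_*$ on $\{t=0\}$. But $h=(1-\eps)h_*$ at $(s,t)=(1,0)$. This proves the claim.

Now fix a large $h_0$, extend $u$ evenly in $t$, and let $L\to\infty$. A subsequence converges to a positive, Lipschitz, axially symmetric solution of \eqref{pb}. It is stable by Lemma~\ref{strict}. By Lemma~\ref{holder}, it satisfies $\big|u-|t|\big|\le C(1+r)^\gamma$. Finally, it tends to infinity along the axis, while $u\le\frac12$ in $\{|t|\le(1-\eps)h_*(s,0)\}$. As $h_*(s,0)\to\infty$, it is not one-dimensional.
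\end{proof}

\begin{thebibliography}{CFRS}

\bibitem[AC]{AC} H. W. Alt, L. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem[ACF]{ACF} H. W. Alt, L. Caffarelli, A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem[AS]{AS} A. Audrito, J. Serra, \emph{Interface regularity for semilinear one-phase problems}, Adv. Math. 403 (2022); arXiv:2110.09210.

\bibitem[BV]{BV} H. Brezis, J. L. V\'azquez, \emph{Blow-up solutions of some nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid 10 (1997), 443--469.

\bibitem[CC]{CC} X. Cabr\'e, A. Capella, \emph{On the stability of radial solutions of semilinear elliptic equations in all of $\R^n$}, C. R. Math. Acad. Sci. Paris 338 (2004), 769--774.

\bibitem[CFRS]{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, J. Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. 224 (2020), 187--252.

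\bibitem[CS]{CS} L. Caffarelli, S. Salsa, \emph{A Geometric Approach to Free Boundary Problems}, Amer. Math. Soc., 2005.

\bibitem[CFFS]{CFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, J. Serra, \emph{Global stable solutions to the free boundary Allen--Cahn and Bernoulli problems in 3D are one-dimensional}, arXiv:2503.21245.

\bibitem[DS]{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem[DJ]{DJ} D. De Silva, D. Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. 635 (2009), 1--21.

\bibitem[FV]{FV} A. Farina, E. Valdinoci, \emph{The state of the art for a conjecture of De Giorgi and related problems}, in: Recent Progress on Reaction-Diffusion Systems and Viscosity Solutions, World Scientific, 2009.

\bibitem[FR]{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{On global solutions to semilinear elliptic equations related to the one-phase free boundary problem}, Discrete Contin. Dyn. Syst. 39 (2019); arXiv:1811.02980.

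\bibitem[FS]{FS} X. Fern\'andez-Real, J. Serra, \emph{The stability conjecture for the Bernoulli problem in dimension four}, arXiv:2609.05669.

\bibitem[GWW]{GWW} C. Gui, K. Wang, J. Wei, \emph{Axially symmetric solutions of Allen--Cahn equation with finite Morse index}, arXiv:1901.11263.

\bibitem[JL]{JL} D. D. Joseph, T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. 49 (1973), 241--269.

\bibitem[Ke]{Ke} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem[LZ]{LZ} Z. Long, J. Zhou, \emph{Global rigidity and the Hessian energy identity for the one-phase Bernoulli problem}, arXiv:2611.22799.

\bibitem[Mo]{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem[OA]{OA} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint, 2026, github.com/openai/math.

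\bibitem[Os]{Os} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem[SZ]{SZ} P. Sternberg, K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998), 375--400.

\bibitem[We]{We} G. S. Weiss, \emph{A singular limit arising in combustion theory: fine properties of the free boundary}, Calc. Var. Partial Differential Equations 17 (2003), 311--340.

\end{thebibliography}

\end{document}
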